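\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of clustered cell decomposition in $P$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambille, Cubides Kovacsics and Leenknegt showed that definable sets in $P$-minimal structures split into finitely many classical cells and regular clustered cells. We give a short proof of their theorem, including all of its regularity conditions. The centers are read off from a tree of balls defined directly from each fiber. The only cell decomposition we assume is Denef's, for semi-algebraic sets in one variable.
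\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following result of Chambille, Cubides Kovacsics and Leenknegt \cite{CCL}. The precise statement is Theorem \ref{thm:main}.

\begin{theorem*}
In a $P$-minimal structure, each definable subset of $S\times K$ is a finite disjoint union of classical cells and regular clustered cells.
\end{theorem*}

A classical cell is described by the position of a variable $t$ relative to a definable center $c(s)$. A clustered cell has finitely many centers, each known only up to a ball, and only the union of these balls has to be definable.

Classical cells go back to Denef \cite{Den84,Den86}. Mourgues \cite{Mou} proved that they suffice in a $P$-minimal field exactly when the field has definable Skolem functions, and Cubides Kovacsics and Nguyen \cite{CN} showed that such functions can fail to exist. A weak decomposition without this hypothesis was found in \cite{CL}, and the theorem above was derived from it. It has since been applied to integration \cite{CCLexp} and to definable completeness \cite{CD}. We know of no earlier proof other than the original one.

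The difficulty is that the centers of a cell decomposition of a fiber $X_s$ are far from unique. In \cite{CCL}, decompositions are first normalized and collected into cell arrays. A counting argument on trees then bounds the number of inequivalent centers. Finally the arrays are repartitioned, and the exchange of points between their cells is analyzed until the cells can be separated.

Our proof never compares two decompositions. For a suitable integer $m$, call a ball of radius $\gamma$ \emph{active} if it contains $0$, or if its intersection with $X_s$ is not a union of balls of radius $\gamma+m$. This notion is definable. On the other hand, every active ball must contain $0$ or one of the centers of a decomposition of $X_s$. The active balls therefore form a definable tree with boundedly many branches. We sort the points of $X_s$ by the height at which they leave this tree. Away from boundedly many heights we see cells centered on the branches, and the remaining heights contribute boundedly many balls.

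Several ingredients are borrowed. The compactness step is the one used in \cite{Mou,CL}, and definable choice in the value group is exploited in \cite{CL,CCL}. Lemma \ref{lem:finite} and its averaging argument are due to Denef. Our frames are a variant of preparation by a finite set, as in Hensel minimality \cite{CHR}. Related descriptions of definable sets by balls and trees are Holly's canonical forms \cite{Hol} and Halupczok's trees \cite{Hal}, and cells are studied through their maximal balls in \cite{CCoL}. Centering cells at $0$ when possible, merging small cells into larger balls, and splitting off definable sections all have counterparts in \cite{CCL,CCLnote}. The contribution here is the use of active balls to obtain the centers directly.

\subsection{Notation and background}

Let $K$ be a $p$-adically closed field, with valuation $\ord\colon K\to\Gamma\cup\{\infty\}$, valuation ring $\cO$, uniformizer $\pi$ and residue field of size $q$. We normalize by $\ord\pi=1$. A \emph{ball} is a set $B_\gamma(a)=\{t\mid\ord(t-a)\geqslant\gamma\}$ with \emph{radius} $\gamma\in\Gamma$. It is the union of $q^k$ balls of radius $\gamma+k$. We also put $B_\infty(a)=\{a\}$, but do not call this a ball.

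For $m\geqslant1$, let $\ac_m\colon K^\times\to(\cO/\pi^m\cO)^\times$ be the homomorphism which sends $\pi$ to $1$ and reduces units modulo $\pi^m$. It exists, is unique and is semi-algebraic \cite[Lemma 1.3]{CluL}. Put $\ac_m(0)=0$ and
\[
Q_{n,m}=\{x\in K^\times\mid \ord x\equiv0\bmod n,\ \ac_m(x)=1\}.
\]
This is a subgroup of finite index in $K^\times$. A coset $\lambda Q_{n,m}$ has elements of order $\gamma$ exactly when $\gamma\equiv\ord\lambda\bmod n$, and
\begin{equation}\label{eq:leaf}
\{y\in xQ_{n,m}\mid\ord y=\ord x\}=B_{\ord x+m}(x)\qquad(x\neq0).
\end{equation}

We fix a language $\cL$ containing the ring language, and assume that $(K,\cL)$ is \emph{$P$-minimal} \cite{HM}: in every elementarily equivalent structure, all definable subsets of the field are semi-algebraic. As in \cite{CCL}, we add $\Gamma\cup\{\infty\}$ as a second sort, with the Presburger language and the map $\ord$. This sort is interpretable in the field, so it creates no new definable subsets of $K$. Parameters are allowed in all definitions. The letter $S$ stands for a definable subset of a product of sorts, and $X_s$ for the fiber of a set $X$ over $s\in S$. A \emph{section} of $X$ is a map $\sigma$ on $S$ with $\sigma(s)\in X_s$ for all $s$.

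\subsection{Cells}

A \emph{cell condition} over $S$ is a formula
\[
C(s,c,t):\qquad s\in S\ \wedge\ \alpha(s)\ \square_1\ \ord(t-c)\ \square_2\ \beta(s)\ \wedge\ t-c\in\lambda Q_{n,m},
\]
where $\alpha,\beta\colon S\to\Gamma$ are definable, $\lambda\in K$, and each $\square_i$ is either $<$ or no condition. We write $C_s(c)=\{t\mid C(s,c,t)\}$. For a map $\sigma\colon S\to K$ and a set $\Sigma\subseteq S\times K$, put
\[
C^\sigma=\{(s,t)\mid t\in C_s(\sigma(s))\},\qquad
C^\Sigma=\{(s,t)\mid t\in C_s(c)\text{ for some }c\in\Sigma_s\}.
\]
If $\sigma$ is definable, $C^\sigma$ is a \emph{classical cell}. Taking $\lambda=0$ shows that graphs of definable functions are classical cells. We will use the following result.

\begin{theorem}[Denef \cite{Den84,Den86}]\label{thm:denef}
Each semi-algebraic subset of a $p$-adically closed field is a finite union of sets of the form $\{t\mid\alpha\ \square_1\ \ord(t-c)\ \square_2\ \beta,\ t-c\in\lambda Q_{n,m}\}$.
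\end{theorem}

Denef works over $p$-adic fields and in families, so his result transfers to $p$-adically closed fields. He uses the group of nonzero $n$-th powers, which by Hensel's lemma is a finite union of cosets of $Q_{n,m}$ when $m>2\ord n$.

Call a cell condition $C$ \emph{bounded} if $\lambda\neq0$, both squares are $<$, and $C_s(0)\neq\emptyset$ for all $s\in S$. In that case, let $\rho(s)$ be the largest $\gamma<\beta(s)$ with $\gamma\equiv\ord\lambda\bmod n$. Note that $\rho(s)>\alpha(s)$.

\begin{lemma}\label{lem:class}
If $C$ is bounded, then $C_s(c)=C_s(c')$ if and only if $\ord(c-c')\geqslant\rho(s)+m$.
\end{lemma}

\begin{proof}
We have $C_s(c)=c+D$, where $D=C_s(0)$. By \eqref{eq:leaf}, $D$ is the union of the balls $B_{\ord x+m}(x)$ with $x\in D$. Their radii are at most $\rho(s)+m$, which proves one direction. These balls are maximal in $D$, since $B_{\ord x+m-1}(x)$ contains $x(1-\pi^{m-1})\notin\lambda Q_{n,m}$. Exactly one of them has radius $\rho(s)+m$. A translation preserving $D$ must preserve that ball, which proves the other direction.
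\end{proof}

Accordingly, we call the balls of radius $\rho(s)+m$ the \emph{classes} of $C$ over $s$. If $\Sigma_s$ is a finite union of classes, its \emph{tree} consists of the smallest balls containing two of these classes (possibly equal), ordered by reverse inclusion.

\begin{definition}\label{def:regular}
Let $C$ be a bounded cell condition over $S$, let $\Sigma\subseteq S\times K$ be definable, and let $k\geqslant1$. Then $C^\Sigma$ is a \emph{regular clustered cell of order $k$} if the following hold.
\begin{enumerate}
\item[(C1)] Each $\Sigma_s$ is the union of exactly $k$ classes, and the $k$ corresponding sets $C_s(c)$ are pairwise disjoint.
\item[(C2)] On each $\Sigma_s$, the function $\ord$ is constant and at most $\alpha(s)$.
\item[(C3)] If $c\in\Sigma_s$, then $B_{\rho(s)}(c)\not\subseteq(C^\Sigma)_s$.
\item[(C4)] The trees of the sets $\Sigma_s$ are all isomorphic.
\item[(C5)] Either $\beta=\alpha+2$ on $S$, or for all $s$ we have $\ord(c-c')\leqslant\alpha(s)$ whenever $c,c'\in\Sigma_s$ lie in different classes.
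\end{enumerate}
\end{definition}

\begin{remark}
These conditions imply everything required of a regular clustered cell in \cite{CCL}, whose arXiv numbering we follow. There $C^\Sigma$ is viewed as an array of $k$ copies of $C$. Conditions (C1) and (C2) give Definitions 3.1, 3.4 and 3.6(i)--(iii), and the multi-ball condition of Definition 6.2. Condition (C3) is Definition 3.6(iv). In Definition 5.4, (R1)--(R4) are automatic for copies of one cell condition, and (R5) is (C4). Finally, (R6) follows from (C5), since a cell with $\beta=\alpha+2$ is not large in the sense of Definition 5.3.
\end{remark}

Once $n$ and $m$ are fixed, we write $Q=Q_{n,m}$ and choose a set $\Lambda$ of representatives for $K^\times/Q$. We then call a subset of $S\times K$ \emph{decomposable} if it is a finite disjoint union of classical cells and of regular clustered cells $C^\Sigma$ for which $\Sigma$ has no definable section. Here all cells are taken over definable subsets of $S$, and all use the group $Q$.

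\medskip

Section \ref{sec:choice} collects the forms of definable choice that we need. Active balls are studied in Section \ref{sec:tree}. In Section \ref{sec:regular} we give a criterion for decomposability, which is applied to the pieces of $X$ in Section \ref{sec:layers}. The theorem is assembled in Section \ref{sec:main}.

\section{Definable choice revisited}\label{sec:choice}

Although Skolem functions may be missing, one can always choose definably from subsets of $\Gamma$ and from finite subsets of $K$. Both facts are well known, and we include their short proofs.

\begin{lemma}\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item[(a)] A non-empty definable subset of $\Gamma$ has a maximum if it is bounded above, and a minimum if it is bounded below.
\item[(b)] A definable subset of $S\times\Gamma^M$ with non-empty fibers has a definable section.
\end{enumerate}
\end{lemma}

\begin{proof}
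By $P$-minimality, a definable subset of $\Gamma$ is the image under $\ord$ of a semi-algebraic set. For the sets given by a fixed ring formula with varying parameters, (a) is a first-order statement. It holds in $p$-adic fields, hence in $K$. For (b), choose the coordinates one after another. Each time, take the least non-negative possible value if there is one, and the greatest possible value otherwise.
\end{proof}

Suppose that a definable function $f\colon A\to\Gamma$, with $A\subseteq S\times K$, takes at most $k$ values on each fiber. For $i\leqslant k$, consider the set of $(s,t)\in A$ such that $f(s,t)$ is the $i$-th smallest value of $f$ on $A_s$. These definable sets partition $A$, and on each of them $f$ depends only on $s$. We call this \emph{sorting $A$ by $f$}.

\begin{lemma}[Denef \cite{Den84}]\label{lem:finite}
A definable set $Z\subseteq S\times K$ whose fibers have at most $k$ elements is a finite disjoint union of graphs of definable functions on subsets of $S$.
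\end{lemma}

\begin{proof}
We use induction on $k$. After partitioning $S$, we may assume that all fibers have exactly $k\geqslant2$ elements. Let $a(s)$ be the mean of $Z_s$ and put $e=\ord k+1$, which is a positive integer. The pairs
\[
\bigl(\ord(x-a(s)),\ \ac_e(x-a(s))\bigr),\qquad x\in Z_s,
\]
are not all equal. Otherwise all the $x-a(s)$ would lie in $y(1+\pi^e\cO)$ for some $y\neq0$, and their sum, which is $0$, would lie in $y(k+\pi^e\cO)$. Fix an order on the finite set $\cO/\pi^e\cO$. The $x$ whose pair is lexicographically least form a non-empty proper subset of $Z_s$, uniformly definable in $s$. Apply the induction hypothesis to this subset and to its complement.
\end{proof}

\section{On the tree of active balls}\label{sec:tree}

Fix a definable set $X\subseteq S\times K$. We record the data of a decomposition of a fiber as follows.

\begin{definition}
An \emph{$(n,m)$-frame} for $Y\subseteq K$ is a pair of finite sets $F\subseteq K$ and $G\subseteq\Gamma$, with $0\in F$, such that membership of $t$ in $Y$ depends only on the sets $(t-c)Q_{n,m}$ and on the truth values of $\ord(t-c)\geqslant\gamma$, for $c\in F$ and $\gamma\in G$.
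\end{definition}

The next proposition is the key to the proof. The set $F$ in it need not depend definably on $s$, but the functions $h$ and $g_j$ do.

\begin{proposition}\label{prop:height}
There are positive integers $n,m,N,M$ and definable functions
\[
h\colon S\times K\to\Gamma\cup\{\infty\},\qquad g_1\leqslant\dots\leqslant g_M\colon S\to\Gamma
\]
with the following property. Write $h_s=h(s,\cdot)$ and $G_s=\{g_1(s),\dots,g_M(s)\}$. For each $s\in S$ there is a set $F\subseteq K$ with $|F|\leqslant N$ such that:
\begin{enumerate}
\item[(i)] $(F,G_s)$ is an $(n,m)$-frame for $X_s$;
\item[(ii)] $\ord(c-c')$ and $h_s(c)$ lie in $G_s\cup\{\infty\}$ for all $c,c'\in F$;
\item[(iii)] $h_s(0)=\infty$, and if $h_s(t)\geqslant\gamma$ with $\gamma\in\Gamma\cup\{\infty\}$, then $B_\gamma(t)$ meets $F$ and $h_s\geqslant\gamma$ on $B_\gamma(t)$;
\item[(iv)] for each $\gamma\in\Gamma$, the set $\{t\in X_s\mid h_s(t)=\gamma\}$ is a union of at most $Nq^{m+1}$ balls.
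\end{enumerate}
\end{proposition}

We begin by choosing $n$, $m$ and $N$.

\begin{lemma}\label{lem:compact}
There are $n,m,N$ such that every $X_s$ has an $(n,m)$-frame $(F,G)$ with $|F|,|G|\leqslant N$.
\end{lemma}

\begin{proof}
The existence of such a frame for $X_s$ is expressed by a formula $\theta_{n,m,N}(s)$. This formula implies $\theta_{n',m',N'}(s)$ whenever $n\mid n'$, $m\leqslant m'$ and $N\leqslant N'$. In every elementary extension, each fiber of $X$ is semi-algebraic. By Theorem \ref{thm:denef} it has a frame: let $F$ consist of $0$ and the centers, and let $G$ consist of the bounds $\alpha+1$ and $\beta$. By compactness, finitely many of the formulas $\theta_{n,m,N}$ cover $S$, and hence a single one does.
\end{proof}

Fix such $n,m,N$. From now on, a frame is an $(n,m)$-frame.

\begin{definition}
A ball $B$ of radius $\gamma$ is \emph{active} for $s$ if $0\in B$, or if $X_s\cap B$ is not a union of balls of radius $\gamma+m$. The empty set counts as such a union.
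\end{definition}

The shift by $m$ matters. For instance, infinitely many disjoint balls meet both $Q_{1,2}$ and its complement, whereas for this set and $m=2$ only the balls around $0$ are active.

\begin{lemma}\label{lem:active}
A ball containing an active ball is active. If $(F,G)$ is any frame for $X_s$, then every active ball meets $F$.
\end{lemma}

\begin{proof}
If $B$ is not active, then its sub-balls clearly are not active either. Now let $B$ have radius $\gamma$ and be disjoint from $F$. In particular $0\notin B$. For $t\in B$ and $c\in F$ we have $\ord(t-c)<\gamma$. By \eqref{eq:leaf}, moving $t$ inside $B_{\gamma+m}(t)$ changes neither $\ord(t-c)$ nor $(t-c)Q$. So $B_{\gamma+m}(t)$ is contained in $X_s$ or disjoint from it, and $B$ is not active.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
For given $s$ and $t$, the set of $\gamma$ for which $B_\gamma(t)$ is active is definable and closed downwards. It is non-empty, because some ball around $t$ contains $0$. Let $h_s(t)$ be its maximum if it is bounded above (Lemma \ref{lem:gamma}(a)), and $\infty$ otherwise. Then $h$ is definable, and for $\gamma\in\Gamma$,
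\[
h_s(t)\geqslant\gamma\iff B_\gamma(t)\text{ is active for }s.
\]

Put $M=N^2+2N$. Given $s$, take a frame $(F,G)$ as in Lemma \ref{lem:compact}, and add to $G$ the finite values among $\ord(c-c')$ and $h_s(c)$, for $c,c'\in F$. The result is still a frame, and now $|G|\leqslant M$. So there is a non-decreasing tuple in $\Gamma^M$ whose set of entries satisfies (i) and (ii) for some $F$ with $|F|\leqslant N$. This is a definable condition on $s$ and the tuple, so Lemma \ref{lem:gamma}(b) provides $g_1,\dots,g_M$.

Property (iii) follows from Lemma \ref{lem:active}. For $\gamma=\infty$, note that if all balls around $t$ meet the finite set $F$, then $t\in F$.

For (iv), suppose that $h_s(t)=\gamma$. Then $h_s=\gamma$ on $B_{\gamma+1}(t)$. This ball is not active, so it meets $X_s$ in a union of balls of radius $\gamma+m+1$. Hence the set in (iv) is a union of balls of that radius. By (iii) it lies in $\bigcup_{c\in F}B_\gamma(c)$, which contains at most $Nq^{m+1}$ such balls.
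\end{proof}

\section{Regularity}\label{sec:regular}

The sets that we will construct are of one of two kinds, and both are easily made regular.

\begin{definition}\label{def:cluster}
Let $C$ be a bounded cell condition over $S$ using the group $Q$, and let $\Sigma\subseteq S\times K$ be definable. The pair $(C,\Sigma)$ is a \emph{cluster} if, for some $k$, each $\Sigma_s$ is a union of at most $k$ classes, $\ord c\leqslant\alpha(s)$ for all $(s,c)\in\Sigma$, and one of the following holds:
\begin{enumerate}
\item[(A)] for all $s$, points $c,c'\in\Sigma_s$ in different classes satisfy $\ord(c-c')\leqslant\alpha(s)$;
\item[(B)] $\beta=\alpha+2$, and for all $(s,c)\in\Sigma$, the set $C_s(c)$ is a maximal ball of $(C^\Sigma)_s$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cluster}
If $(C,\Sigma)$ is a cluster, then $C^\Sigma$ is decomposable.
\end{proposition}

\begin{proof}
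Condition (C5) is part of the definition. We check that (C3) holds and that different classes in $\Sigma_s$ give disjoint sets. In case (A), let $c\in\Sigma_s$ and $t\in C_s(c)$. Since $\alpha(s)<\ord(t-c)\leqslant\rho(s)$, the point $t$ is outside the class of $c$, and $\ord(t-c')\leqslant\alpha(s)$ for each $c'\in\Sigma_s$ in another class. Thus $t\notin C_s(c')$ and $t\notin\Sigma_s$. This gives disjointness, and also (C3), as no center lies in $(C^\Sigma)_s$. In case (B), different classes give different maximal balls by Lemma \ref{lem:class}, and these are disjoint. The ball $B_{\rho(s)}(c)$ strictly contains the maximal ball $C_s(c)$, which gives (C3).

Restricting $S$, or keeping only a definable selection of the classes, turns a cluster into a cluster. By disjointness, a definable partition of $\Sigma$ which respects the classes therefore splits $C^\Sigma$ into disjoint sets, each given by a cluster.

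We now use induction on $k$, the case $k=0$ being trivial. The function $\ord$ is constant on each class in $\Sigma_s$, because $\ord c\leqslant\alpha(s)<\rho(s)+m$. Sorting $\Sigma$ by $\ord$, we obtain (C2). The tree of $\Sigma_s$ has at most $k^2$ nodes, so there are finitely many possible isomorphism types, and each occurs on a definable subset of $S$. Partition $S$ by this type and by the number of classes, and discard the $s$ with $\Sigma_s=\emptyset$. This gives (C1) and (C4).

So we may assume that $C^\Sigma$ is a regular clustered cell of order at most $k$. If $\Sigma$ has no definable section, we are done. If $\sigma$ is a definable section, remove the class of $\sigma(s)$ from each $\Sigma_s$. This splits off the classical cell $C^\sigma$ and leaves a cluster with at most $k-1$ classes in each fiber, to which the induction hypothesis applies.
\end{proof}

\section{Separating the layers}\label{sec:layers}

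We keep the notation of Proposition \ref{prop:height}, and (i)--(iv) refer to its four properties. Put $g_0=-\infty$ and $g_{M+1}=\infty$. For $0\leqslant j\leqslant M$, the $j$-th \emph{layer} is the definable set
\[
L_j=\{(s,t)\in S\times K\mid g_j(s)+m<h_s(t)<g_{j+1}(s)-m\}.
\]

\begin{proposition}\label{prop:layer}
Each set $X\cap L_j$ is decomposable.
\end{proposition}

\begin{proof}
Write $g=g_j(s)$ and $g'=g_{j+1}(s)$. No element of $G_s$ lies strictly between $g$ and $g'$. For $\lambda\in\Lambda$, let $C_\lambda$ be the cell condition
\[
g+m<\ord(t-c)<g'-m\ \wedge\ t-c\in\lambda Q,
\]
where an infinite bound means no condition. Our centers will come from the definable set $P$ with fibers
\[
P_s=\{c\in K\mid h_s(c)\geqslant g'\}.
\]
Fix $s$ for the moment, and let $F$ be as in Proposition \ref{prop:height}. We claim that
\begin{equation}\label{eq:gap}
\ord(c-c')\leqslant g\quad\text{or}\quad\ord(c-c')\geqslant g'\qquad\text{for all }c,c'\in P_s\cup F.
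\end{equation}
For points of $F$ this follows from (ii). By (iii), each point of $P_s$ differs from a point of $F$ by an element of order at least $g'$, and such a change preserves \eqref{eq:gap}.

\begin{claim}\label{cl:cover}
The fiber $(L_j)_s$ is the union of the sets $C_{\lambda,s}(c)$, for $\lambda\in\Lambda$ and $c\in P_s$.
\end{claim}

Let $g+m<\gamma<g'-m$. It is enough to show that $h_s(t)=\gamma$ if and only if $\ord(t-c)=\gamma$ for some $c\in P_s$.

Suppose that $h_s(t)=\gamma$. By (iii) there is $c\in F\cap B_\gamma(t)$, and $h_s(c)\geqslant\gamma>g$. By (ii), $c\in P_s$. If $\ord(t-c)>\gamma$, then (iii), applied at $c$, would give $h_s(t)>\gamma$. So $\ord(t-c)=\gamma$.

Conversely, suppose that $\ord(t-c)=\gamma$ with $c\in P_s$. Then $h_s(t)\geqslant\gamma$ by (iii). If $h_s(t)>\gamma$, there would be $c'\in F\cap B_{\gamma+1}(t)$, and then $\ord(c-c')=\gamma$, contrary to \eqref{eq:gap}. This proves the claim.

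\begin{claim}\label{cl:homog}
Each set $C_{\lambda,s}(c)$ with $c\in P_s$ is contained in $X_s$ or disjoint from it.
\end{claim}

Let $t\in C_{\lambda,s}(c)$ and $c'\in F$, and apply \eqref{eq:leaf} to $t-c'=(t-c)+(c-c')$. If $\ord(c-c')\geqslant g'$, then $t-c'\in\lambda Q$ and $g<\ord(t-c')<g'$. If $\ord(c-c')\leqslant g$, then $t-c'$ has the same order and the same coset as $c-c'$. In both cases, neither $(t-c')Q$ nor the position of $\ord(t-c')$ relative to $G_s$ depends on $t$. The claim now follows from (i).

\medskip

For $c,c'\in P_s$, we also have the following alternative. If $\ord(c-c')\geqslant g'$, then $C_{\lambda,s}(c)=C_{\lambda,s}(c')$ for every $\lambda$, by \eqref{eq:leaf}. If $\ord(c-c')\leqslant g$, then $C_{\lambda,s}(c)\cap C_{\mu,s}(c')=\emptyset$ for all $\lambda,\mu$. Together with the two claims, this shows that $X\cap L_j$ is the disjoint union of the sets $C_\lambda^{A_\lambda}$ for $\lambda\in\Lambda$, where $A_\lambda$ is the definable set
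\[
A_\lambda=\{(s,c)\in P\mid\emptyset\neq C_{\lambda,s}(c)\subseteq X_s\}.
\]

Fix $\lambda$, write $C=C_\lambda$, and restrict $S$ to the projection of $A_\lambda$. Since $0\in P_s$, each center $c$ satisfies $\ord c\geqslant g'$ or $\ord c\leqslant g$. The centers of the first kind all give the set $C_s(0)$. They contribute one classical cell with center $0$, over the definable set of $s$ for which they occur. This cell is disjoint from $C^A$, where $A=\{(s,c)\in A_\lambda\mid\ord c\leqslant g\}$. It remains to decompose $C^A$.

If $j=0$, then $A$ is empty. If $j=M$, then $A_s\subseteq F$ by (iii), and different points of $A_s$ give disjoint sets. Lemma \ref{lem:finite} then splits $C^A$ into classical cells.

Finally let $0<j<M$. Then $C$ is bounded, with $\alpha(s)=g+m$ and $g<\rho(s)+m<g'$. Let $\Sigma_s$ be the union of the classes which meet $A_s$, so that $C^\Sigma=C^A$ by Lemma \ref{lem:class}. Each of these classes contains a ball $B_{g'}(c)$ with $c\in P_s$, and hence meets $F$. So there are at most $N$ of them. Points $c,c'\in A_s$ in different classes satisfy $\ord(c-c')\leqslant g$, by \eqref{eq:gap}. This inequality and the inequality $\ord c\leqslant g$ persist when $c$ and $c'$ move within their classes. Thus $(C,\Sigma)$ is a cluster of type (A), and Proposition \ref{prop:cluster} applies.
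\end{proof}

\subsection{The remaining balls}

The heights close to $G_s$ will be handled by the next result.

\begin{proposition}\label{prop:balls}
Let $W\subseteq S\times K$ be definable, and let $k$ be an integer such that each $W_s$ is a union of at most $k$ balls and does not contain $0$. Then $W$ is decomposable.
\end{proposition}

\begin{proof}
If $B_\delta(t)\subseteq W_s$, then $\delta>\ord t$. So by Lemma \ref{lem:gamma}(a), each $t\in W_s$ lies in a maximal ball of $W_s$. The maximal balls are disjoint, and each contains one of the given balls, so there are at most $k$ of them. Sort $W$ by the radius of the maximal ball around $t$, and discard empty fibers. We may then assume that all maximal balls of $W_s$ have the same radius $\gamma(s)+m$, with $\gamma$ definable. After partitioning $S$, we may also assume that $\gamma(s)\equiv e\bmod n$ for a fixed integer $e$.

Every $t\in W_s$ has $\ord t<\gamma(s)+m$. Hence the part of $W_s$ where $\ord t\geqslant\gamma(s)$ is covered by the disjoint sets
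\[
\{t\in\lambda Q\mid\ord t=\gamma(s)+i\},\qquad\lambda\in\Lambda,\quad0\leqslant i<m.
\]
Each of these is empty or a ball of radius at least $\gamma(s)+m$, so it is contained in $W_s$ or disjoint from it. For each pair $(\lambda,i)$, restrict to the $s$ for which this set meets $W_s$. This writes $\{(s,t)\in W\mid\ord t\geqslant\gamma(s)\}$ as a finite disjoint union of classical cells with center $0$.

The rest of $W_s$ is a union of maximal balls of $W_s$. Let $C$ be the bounded cell condition
\[
\gamma(s)-1<\ord(t-c)<\gamma(s)+1\ \wedge\ t-c\in\pi^eQ.
\]
The sets $C_s(c)$, being the translates of $C_s(0)$, are exactly the balls of radius $\gamma(s)+m$. For $t\in C_s(c)$, we have $\ord t<\gamma(s)$ if and only if $\ord c<\gamma(s)$. So the rest of $W$ equals $C^\Sigma$, where
\[
\Sigma=\{(s,c)\mid C_s(c)\subseteq W_s,\ \ord c\leqslant\gamma(s)-1\}.
\]
By Lemma \ref{lem:class}, each $\Sigma_s$ is a union of at most $k$ classes. Thus $(C,\Sigma)$ is a cluster of type (B), and Proposition \ref{prop:cluster} applies.
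\end{proof}

\section{The decomposition theorem}\label{sec:main}

We can now prove \cite[Theorem 7.1]{CCL} in full.

\begin{theorem}[Clustered cell decomposition]\label{thm:main}
Let $X\subseteq S\times K$ be definable in a $P$-minimal structure. There are integers $n,m\geqslant1$ such that $X$ is a finite disjoint union of definable sets $X_i$, each given by a cell condition $C_i$ over a definable set $S_i\subseteq S$ using the group $Q_{n,m}$, and each of one of two kinds.
\begin{enumerate}
\item[(1)] $X_i=C_i^{c_i}$ is a classical cell, with a definable center $c_i\colon S_i\to K$.
\item[(2)] $X_i=C_i^{\Sigma_i}$ is a regular clustered cell of some order $k_i$, and $\Sigma_i$ has no definable section. In particular, each $(\Sigma_i)_s$ consists of $k_i$ disjoint balls of equal radius. If $\sigma_1,\dots,\sigma_{k_i}$ are sections of $\Sigma_i$ which pick one point from each of these balls, then $X_i$ is the disjoint union of the sets
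\[
C_i^{\sigma_l}=\{(s,t)\in S_i\times K\mid\alpha_i(s)<\ord(t-\sigma_l(s))<\beta_i(s),\ t-\sigma_l(s)\in\lambda_iQ_{n,m}\},
\]
where $\lambda_i\neq0$ and $\ord\sigma_l(s)\leqslant\alpha_i(s)$ for all $s\in S_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n,m,N,M,h$ and $g_1,\dots,g_M$ from Proposition \ref{prop:height}. We must show that $X$ is decomposable, since the last assertions in (2) then follow from (C1) and (C2). According to the value of $h$, the set $X$ is the disjoint union of $X\cap L_0,\dots,X\cap L_M$ and the two sets
\begin{align*}
Z&=\{(s,t)\in X\mid h_s(t)=\infty\},\\
W&=\{(s,t)\in X\mid g_j(s)-m\leqslant h_s(t)\leqslant g_j(s)+m\text{ for some }1\leqslant j\leqslant M\}.
\end{align*}
The sets $X\cap L_j$ are decomposable by Proposition \ref{prop:layer}. By Proposition \ref{prop:height}(iii), the fibers of $Z$ have at most $N$ elements, so $Z$ is decomposable by Lemma \ref{lem:finite}. By Proposition \ref{prop:height}(iv), each $W_s$ is a union of at most $M(2m+1)Nq^{m+1}$ balls, and $0\notin W_s$ because $h_s(0)=\infty$. So $W$ is decomposable by Proposition \ref{prop:balls}.
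\end{proof}

\subsection{Concluding remarks}

The integers $n$ and $m$ are chosen once, in Lemma \ref{lem:compact}, and never have to be enlarged. The proof uses neither the weak decomposition of \cite{CL} nor cell decomposition in the value group. The uniform bound on the number of inequivalent centers, which occupies Section 4 of \cite{CCL}, is replaced by Lemma \ref{lem:active}.

If $(K,\cL)$ has definable Skolem functions and $S\subseteq K^d$, then case (2) of the theorem cannot occur, and one recovers the decomposition of Mourgues \cite{Mou}. Our argument does not decide whether clustered cells of order $1$ always suffice, a question raised in \cite{CCL} and discussed in \cite{CCLnote}.

\end{document}
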